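# An amalgamated free product without maximal subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goffer, Osin and Rybak proved that if a countable group has a general type action on a hyperbolic space, then its Frattini subgroup has bounded orbits. They asked whether countability is needed. We extend their theorem to groups whose cardinality is at most the weight of the limit set, and deduce that every acylindrically hyperbolic group has finite Frattini subgroup. We also show that the unrestricted statement is false: there is a group with no maximal subgroups that acts faithfully and edge-transitively on a countable tree, with an action of general type. This answers two questions of Higman and Neumann from 1954. The group is moreover invariably generated.

## 1. Introduction

The Frattini subgroup $\Phi(G)$ is the intersection of the maximal subgroups of $G$, and equals $G$ if there are none. An isometric action on a Gromov hyperbolic space is of *general type* if there are two loxodromic elements with disjoint pairs of fixed points at infinity.

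### Previous results

Higman and Neumann [HN] proved that a free product of two nontrivial groups has trivial Frattini subgroup. They asked whether the Frattini subgroup of a proper amalgam $G_1*_CG_2$ can be larger than $C$, and whether such an amalgam must have maximal subgroups; see also [AT] and [Kou, Problem 17.114]. The conjectured inclusion $\Phi(G_1*_CG_2)\le C$ is known under many additional hypotheses. In particular, Allenby [Al] proved it when $C$ is countable, as a corollary of a more general criterion.

Gelander and Glasner [GG] obtained smallness results for the Frattini subgroups of countable convergence groups and of countable groups acting on trees. Hull [Hu] proved that $\Phi(G)$ is finite for every countable acylindrically hyperbolic group. The most general geometric statement known to me is the following.

**Theorem** (Goffer–Osin–Rybak [GOR, Theorem 1.2]). *If a countable group $G$ has a general type action on a hyperbolic space, then $\Phi(G)$ has bounded orbits.*

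Problem 4.1 of [GOR] asks, for an arbitrary group $G$ with such an action, (a) whether $\Phi(G)$ has bounded orbits and (b) whether $G$ has a maximal subgroup. Both parts are stated there to be open even for trees. The recent papers [Ry, AM] quote the theorems of [GOR] and [Hu], respectively, with their countability hypotheses.

A group is *invariably generated* if no proper subgroup meets every conjugacy class. Non-elementary convergence groups [Ge] and acylindrically hyperbolic groups [BF] are not invariably generated. The first part of [GOR, Problem 4.2] asks whether an invariably generated group can have a general type action.

### New results

**Theorem A.** *Let $T$ be the regular tree of countably infinite degree. There is a group $G\le\operatorname{Aut}(T)$ of general type, acting transitively on edges and without inversions, such that:*

1. *$G$ has no maximal subgroups, so $\Phi(G)=G$ has unbounded orbits;*
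2. *$G$ is invariably generated;*
3. *$G$ has a countable simple normal subgroup $N$ with $G/N\cong(\mathbb R,+)$.*

*In particular, $G=G_1*_CG_2$ with $|G_1:C|=|G_2:C|=\aleph_0$.*

Theorem A settles both questions of Higman and Neumann. It answers both parts of [GOR, Problem 4.1] negatively, and the first part of [GOR, Problem 4.2] positively. The proof is in ZFC. The countable and the finitely invariably generated versions of Problem 4.2 are not addressed here.

Although countability cannot be dropped from the theorem of [GOR], it can be weakened. Recall that the *weight* of a topological space is the least cardinality of a base.

**Theorem B.** *Let a group $G$ have a general type action on a hyperbolic space, with limit set $\Lambda$. Let $\overline G$ be the image of $G$ in $\operatorname{Homeo}(\Lambda)$. If $|\overline G|$ is at most the weight of $\Lambda$, then $\Phi(G)$ has bounded orbits. The hypothesis holds whenever $|\overline G|$ is countable or a strong limit cardinal.*

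**Corollary C.** *Every acylindrically hyperbolic group, of any cardinality, has finite Frattini subgroup.*

### Method

For Theorem A we construct a countable simple group $N\le \operatorname{Aut}(T)$ containing commuting elementary abelian $p_k$-groups $D_k$, where $p_k$ is the $k$-th prime. We then put $G=N\cdot\prod_kD_k$.

The quotient $G/N$ is divisible, so a maximal subgroup would have countable index. The Baire category theorem reduces the problem to subgroups of $N$ containing almost all the $D_k$. We choose the $D_k$ so that every proper subgroup of this kind preserves a subtree from an explicit family. None of these subtrees has a maximal stabilizer.

The group $N$ is in the spirit of the groups with prescribed local action of Burger–Mozes [BM] and Le Boudec [LB]. The commutator arguments are the classical ones used by Tits [Ti]. The proof of Theorem B adapts the ping-pong argument of [GOR, Proposition 2.3].

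## 2. The tree and its automorphisms

### 2.1. Conventions

We write $[x,y]=xyx^{-1}y^{-1}$, and $H'$, $H''$ for the first two derived subgroups of $H$.

Let $E(v)$ be the set of edges at a vertex $v$ of $T$. For $e\in E(v)$, the *half-tree* $Z(v,e)$ is the set of edges in the component of $T\setminus\{v\}$ containing $e$. Its *root* is $v$ and its *first edge* is $e$. Every edge is the first edge of exactly two half-trees.

An end *lies in* a half-tree if its rays eventually do. "Near $\xi$" means "on some half-tree containing the end $\xi$". An automorphism is *supported in* $Z$ if it fixes every edge outside $Z$. It then also fixes the first edge of $Z$.

We use the following standard facts; see [Ti, Se].

* **(T1)** If $f$ is loxodromic with attracting and repelling ends $f^+,f^-$, and $W,O$ are half-trees with $f^-\notin W$ and $f^+\in O$, then $f^nW\subseteq O$ for all large $n$.
* **(T2)** A group acting without inversions and fixing no vertex and no end contains a loxodromic element. The union of the axes of its loxodromic elements is an invariant subtree.
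* **(T3)** Every nontrivial automorphism moves an end. If $c$ moves $\xi$, then $cZ\cap Z=\varnothing$ for all sufficiently small half-trees $Z$ containing $\xi$.

We also use two identities. If $y,z$ are supported in $Z$, then

$$xyx^{-1}=\tilde xy\tilde x^{-1}\quad\text{whenever $x$ and $\tilde x$ agree on $Z$},\tag{1}$$

$$[[y,c],z]=[y,z]\quad\text{whenever } cZ\cap Z=\varnothing.\tag{2}$$

Identity (2) holds because $cy^{-1}c^{-1}$ commutes with both $y$ and $z$.

### 2.2. Levels and standard subtrees

Let $A$ and $B$ be free abelian groups with bases $a_1,a_2,\dots$ and $b_1,b_2,\dots$. For $0\le k\le\infty$, let $A_k$ and $B_k$ be generated by the first $k$ basis elements. Put
$$P=A*B,\qquad P_{\alpha,\beta}=A_\alpha*B_\beta,\qquad P_k=P_{k,k}.$$

Realize $T$ as the Bass–Serre tree of $P$, with base edge $e_0$. Its vertices have type $A$ or type $B$. The group $P$ acts simply transitively on edges, and this action is of general type.

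Define an ultrametric on the set of edges by
$$\ell(qe_0,re_0)=\min\{k:q^{-1}r\in P_k\}\qquad(q,r\in P).$$
Distances between edges, and balls of edges, always refer to $\ell$. Balls are closed.

A *turn* is a pair of distinct adjacent edges, and its *level* is their distance. By the normal form theorem for free products, $\ell(e,e')$ is the largest level of a turn on the reduced edge path from $e$ to $e'$.

The stabilizer $P_v$ of a vertex is abelian and acts simply transitively on $E(v)$. For $k\ge1$, each ball of radius $k$ in $E(v)$ is a union of infinitely many balls of radius $k-1$, at mutual distance $k$.

Let $T_{\alpha,\beta}$ be the subtree with edge set $P_{\alpha,\beta}e_0$, and put $T_k=T_{k,k}$. The $P$-translates of $T_{\alpha,\beta}$ are the *standard subtrees of type $(\alpha,\beta)$*. They are proper unless $\alpha=\beta=\infty$.

The standard subtrees of a given type partition the edges, so distinct ones have no common end. The one through $e$ consists of the edges reached from $e$ by paths whose turns have level at most $\alpha$ at $A$-vertices and at most $\beta$ at $B$-vertices.

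Let $\mathcal A$ be the group of automorphisms of $T$ preserving the types of vertices and the levels of turns. It contains $P$, preserves $\ell$, and permutes the standard subtrees of each type.

### 2.3. Branches

Let $1\le k<\infty$. A *$k$-branch* is a half-tree whose root is in $T_k$ and whose first edge is not. The $k$-branches partition the edges outside $T_k$, and also the ends outside $\partial T_k$. The group $P_k$ permutes them freely. Every $(k+1)$-branch is contained in a $k$-branch.

Define two subgroups of $\mathcal A$.

* $\mathcal C_k$ consists of the elements that preserve $T_k$ and agree on each $k$-branch with some element of $P_k$, which may depend on the branch.
* $\Delta_k$ consists of the elements that commute with $P_k$ and fix every edge with an endpoint in $T_k$.

Then
$$P_k\le\mathcal C_k\le\mathcal C_{k+1},\qquad \Delta_{k+1}\le\Delta_k,\qquad[\mathcal C_k,\Delta_k]=1,\qquad\mathcal C_k\cap\Delta_k=1.\tag{3}$$

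The inclusions follow from the definitions, since an element of $\mathcal A$ preserving $T_k$ also preserves $T_{k+1}$. An element of $\Delta_k$ fixes $T_k$ pointwise, preserves each $k$-branch and commutes with $P_k$, so it commutes with $\mathcal C_k$. The last equality holds because $P_k$ acts freely on edges.

### 2.4. Tame automorphisms

Call $g\in\mathcal A$ *tame* if, for all $k\ge1$, $q\in P$ and $\xi\in\partial T_k$, the automorphism $gq$ agrees near $\xi$ with an element of the set $P\,\mathcal C_k\Delta_k$. For given $k,q,\xi$, this condition depends only on the behaviour of $g$ near $q\xi$.

**Lemma 2.1.** *The tame automorphisms form a group containing $P$.*

*Proof.* Elements of $P$ are clearly tame. By (3), $U=\mathcal C_k\Delta_k$ is a group that contains $P_k$ and preserves $T_k$.

Let $g,h$ be tame, and fix $k,q,\xi$. Write $gq=ru$ near $\xi$ and $hr=r'u'$ near $u\xi$, where $r,r'\in P$ and $u,u'\in U$. Then $hgq=r'u'u$ near $\xi$. So $hg$ is tame.

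For the inverse, choose $r\in P$ with $g^{-1}qT_k=rT_k$, and put $\eta=r^{-1}g^{-1}q\xi\in\partial T_k$. Write $gr=r'u$ near $\eta$, with $r'\in P$ and $u\in U$. The subtrees $r'T_k$ and $qT_k$ share the end $q\xi$, so $r'\in qP_k$. After changing $u$, we may assume $r'=q$. Then $g^{-1}q=ru^{-1}$ near $u\eta=\xi$. ∎

Let $\mathcal N_k$ be the group of tame elements of $\mathcal C_k$, and put $\mathcal N=\bigcup_k\mathcal N_k$. This is a group containing $P$.

**Lemma 2.2.**

(a) *Suppose $g\in\mathcal A$ fixes a vertex $v\in T_k$ and agrees on each half-tree rooted at $v$ with some element of $\mathcal N_k$. Then $g\in\mathcal N_k$.*

(b) *Suppose $g\in\mathcal N_{k+1}$ is supported in a $k$-branch. Then the product of disjointly supported automorphisms*
$$\widehat g=\prod_{q\in P_k}qgq^{-1}$$
*belongs to $\mathcal N_{k+1}\cap\Delta_k$.*

*Proof.* (a) The element $g$ sends an edge of $T_k$ into $T_k$, so it preserves $T_k$. Each $k$-branch lies in a single half-tree rooted at $v$, so $g\in\mathcal C_k$. Each end also lies in such a half-tree, so $g$ is tame.

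(b) The automorphism $\widehat g$ commutes with $P_k$ and fixes all edges meeting $T_k$. On each $k$-branch it agrees with an element of $\mathcal N_{k+1}$. Hence $\widehat g\in\Delta_k\cap\mathcal C_{k+1}$.

To check tameness, let $i\ge1$, $q\in P$ and $\xi\in\partial T_i$. If $q\xi\notin\partial T_k$, then $\widehat g$ agrees near $q\xi$ with a tame element. Otherwise $qT_i$ and $T_k$ share an edge, so $q\in P_{\max(i,k)}$. If $i\le k$, then $\widehat gq=q\widehat g\in P\Delta_i$. If $i>k$, then $\widehat gq\in\mathcal C_i$. ∎

## 3. A countable simple group

By Lemma 2.2, $\mathcal N$ is closed under the following operations.

* **(O1)** If $g$ fixes the first edge of a half-tree $Z$, form the automorphism equal to $g$ on $Z$ and to the identity elsewhere.
* **(O2)** If $g\in\mathcal N_{k+1}$ is supported in a $k$-branch, form $\widehat g$ as in Lemma 2.2(b).
* **(O3)** If $g$ is supported in a half-tree with root $v$, and $1\ne h\in P_v$, form $g^*=\prod_{n\ge0}h^ngh^{-n}$.

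In (O3) the factors have disjoint supports, and $g=[g^*,h]$.

Let $\sigma$ be an isometric permutation of $E(v)$ with bounded displacement. The associated *rotation* acts on each $Z(v,e)$ as the unique element of $P_v$ sending $e$ to $\sigma e$. Composition of rotations at $v$ corresponds to composition of permutations.

Suppose $v\in T_k$ and $\ell(e,\sigma e)\le k$ for all $e\in E(v)$. Since $P_v$ is abelian, the elements of $P_v$ just used all lie in $P_k$. The rotation therefore belongs to $\mathcal N_k$, by Lemma 2.2(a). In particular, all rotations lie in $\mathcal N$.

We single out countably many rotations.

* **(R1)** Let $e_1,\dots,e_n\in E(v)$ have pairwise distance $k\ge1$, and let $\pi\in\operatorname{Sym}(n)$. Translate the ball of radius $k-1$ about $e_i$ in $E(v)$ by the element of $P_v$ sending $e_i$ to $e_{\pi(i)}$, and fix the rest of $E(v)$. The resulting rotations form a copy of $\operatorname{Sym}(n)$.
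* **(R2)** For every vertex $v$, edge $e\in E(v)$ and prime $p$, choose one permutation of $E(v)$ of order $p$ that preserves each ball of radius $1$ and has $e$ as its only fixed point. It is an isometry; take its rotation.

Let $N$ be the smallest subgroup of $\mathcal N$ that contains $P$ and the rotations (R1), (R2), and is closed under (O1)–(O3). The operations produce only countably many elements from a given one, so **$N$ is countable**.

For a half-tree $W$, let $R(W)$ be the group of elements of $N$ supported in $W$.

**Lemma 3.1.** *Let $e,e',e''\in E(v)$ have pairwise distance $k\ge1$. Let $W$ be the half-tree with first edge $e$ that contains $E(v)$. Then some element of $R(W)''$ sends $e'$ to $e''$.*

*Proof.* Extend $e',e''$ to five edges of $E(v)$ at distance $k$ from each other and from $e$. The copy of $\operatorname{Alt}(5)$ given by (R1) is perfect and supported in $W$. ∎

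**Lemma 3.2.** *The group $N$ is simple. If $L\le N$ is transitive on edges and contains $R(Z)''$ for some half-tree $Z$, then $L=N$.*

*Proof.* Every half-tree contains half-trees with roots of both types. Hence an edge-transitive subgroup of $\mathcal A$ can map any half-tree into any other.

Let $K$ be the subgroup generated by all the groups $R(W)''$. It is normal in $N$. By Lemma 3.1, adjacent edges lie in the same $K$-orbit, so $K$ is edge-transitive.

By (O1), the stabilizer of $e_0$ in $N$ is generated by two groups of the form $R(W)$. Together with the transitivity of $K$, this shows that the groups $R(W)$ generate $N$. By (O3), $N$ is perfect.

For any half-trees $W_1,W_2$, some $K$-conjugate of $R(W_1)$ is supported in a half-tree disjoint from $W_2$. Thus $N/K$ is abelian, and so $K=N$.

A subgroup $L$ as in the statement contains every $R(W)''$, so $L=N$. A nontrivial normal subgroup of $N$ contains some $R(Z)'$, by (T3) and (2). It therefore contains every $R(W)'$ and equals $N$. ∎

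## 4. The abelian subgroups

Call an automorphism *clean* if it is the identity near every end that it fixes. Rotations are clean, and so are conjugates of clean elements. Powers of a clean element of prime order are clean.

Call a $k$-branch *active* if its first edge is in $T_{k+1}$.

**Proposition 4.1.** *For each $k\ge1$ there is an elementary abelian $p_k$-group $D_k\le N\cap\mathcal C_{k+1}\cap\Delta_k$ with the following properties.*

* **(D1)** *Every end in an active $k$-branch is moved by some element of $D_k$.*
* **(D2)** *For every end $\eta\notin\partial T_k$, some nontrivial element of $D_k$ is the identity near $\eta$.*
* **(D3)** *Let $g\in N$ be loxodromic, with $g^+$ in an active $k$-branch. Let $W$ be a half-tree not containing $g^-$, and let $s\in R(W)$ be clean of order $p_k$. Suppose that $g^nsg^{-n}\in\mathcal C_{k+1}$ for all large $n$. Then there are $d\in D_k$ and $n\ge0$ such that $g^{-n}dg^n$ agrees with $s$ on $W$.*

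*Proof.* Write $p=p_k$. Choose a set $\mathcal Z$ of representatives of the $P_k$-orbits of active $k$-branches. Roots of both types occur, so $|\mathcal Z|\ge2$.

Fix $Z\in\mathcal Z$. We construct finite elementary abelian $p$-groups
$$F_0\le F_1\le\cdots\le R(Z)\cap\mathcal C_{k+1},$$
all of whose elements are clean.

Let $e$ be the first edge of $Z$, and let $w$ be its endpoint other than the root. Let $F_0$ be generated by the rotation (R2) for $w,e,p$. This rotation is supported in $Z$ and moves every end in $Z$. It lies in $\mathcal C_{k+1}$ because $w\in T_{k+1}$.

There are only countably many triples $(g,W,s)$ as in (D3) with $g^+\in Z$. Enumerate them. Suppose $F=F_{i-1}$ has been constructed, and let $(g,W,s)$ be the $i$-th triple.

The group $F$ is finite and its elements are clean. Hence there is a half-tree $O\subseteq Z$ containing $g^+$ such that each $h\in F$ either fixes $O$ pointwise or satisfies $hO\cap O=\varnothing$. Let $F_O$ be the subgroup fixing $O$ pointwise. As $F$ is abelian, $F_O$ fixes every $F$-translate of $O$ pointwise.

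By (T1), we can choose $n$ with $g^nW\subseteq O$ and $s_n:=g^nsg^{-n}\in\mathcal C_{k+1}$. Put
$$t=\prod_{hF_O\in F/F_O}hs_nh^{-1},\qquad F_i=\langle F,t\rangle.$$
The factors are well defined, since $F_O$ commutes with $s_n$. They are supported in the pairwise disjoint half-trees $hO$. Thus $t$ has order $p$, commutes with $F$, and belongs to $R(Z)\cap\mathcal C_{k+1}$. Moreover,
$$t\text{ agrees with }g^nsg^{-n}\text{ on }g^nW.\tag{4}$$

We check that the elements of $F_i$ are clean. Suppose $ht^j$ fixes an end $\eta$, where $h\in F$.

* If $\eta$ lies in no $F$-translate of $O$, then $t$ is the identity near $\eta$. So $h$ fixes $\eta$ and is also the identity near it.
* If $\eta\in h'O$ with $h'\in F$, then $t^j\eta\in h'O$. So $hh'O$ meets $h'O$, which forces $h\in F_O$. On $h'O$, the element $ht^j$ then agrees with the clean element $h's_n^jh'^{-1}$.

In both cases $ht^j$ is the identity near $\eta$. This completes the induction.

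Put $F(Z)=\bigcup_iF_i$ and
$$D_k=\langle\,\widehat t: t\in F(Z),\ Z\in\mathcal Z\,\rangle.$$
The map $t\mapsto\widehat t$ is an injective homomorphism on each $F(Z)$, and different $Z$ give disjoint supports. So $D_k$ is an elementary abelian $p$-group. It lies in $N\cap\mathcal C_{k+1}\cap\Delta_k$ by (O2) and Lemma 2.2(b).

Property (D1) follows from the choice of $F_0$. For (D2), take $\widehat t$ with $1\ne t\in F(Z)$, where no $P_k$-translate of $Z$ contains $\eta$.

Finally, $P_k$ lies in $N\cap\mathcal C_{k+1}$ and centralizes $D_k$. Hence the hypotheses and the conclusion of (D3) are invariant under conjugation by $P_k$. We may therefore assume $g^+\in Z\in\mathcal Z$, and then (D3) follows from (4) with $d=\widehat t$. ∎

## 5. Subgroups containing almost all the $D_k$

**Proposition 5.1.** *Let $m\ge1$, and let $L\le N$ contain $D_k$ for all $k\ge m$. If $L$ preserves no proper standard subtree, then $L=N$.*

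*Proof.* Since $L$ preserves no $T_k$,
$$\{\ell(e_0,xe_0):x\in L\}\text{ is unbounded}.\tag{5}$$

**Step 1: $L$ fixes no vertex and no end.**

The star of a vertex is a proper standard subtree, so $L$ fixes no vertex. If $L$ fixed an end of some $T_k$, it would preserve $T_k$.

Let $\xi$ be an end of no $T_k$, and let $e_0,e_1,\dots$ be the edge ray to $\xi$. The sequence $\ell(e_0,e_i)$ is nondecreasing and unbounded. Choose $i$ at which it jumps to a value $k+1>m$. Then $e_i$ is the first edge of an active $k$-branch containing $\xi$. By (D1), the group $D_k\le L$ moves $\xi$.

By (T2), $L$ contains loxodromic elements.

**Step 2: if $f\in L$ is loxodromic and $W$ is a half-tree not containing $f^-$, then every element of $R(W)'$ agrees on $W$ with an element of $L$.**

It suffices to treat a commutator $[y,z]$ with $y,z\in R(W)$. Write $W=Z(v,e)$, and let $e'\ne e$ be the edge at $v$ pointing to $f^-$. Let $W^*$ be the half-tree with first edge $e'$ that contains $E(v)$. Then $W\subseteq W^*$ and $f^-\notin W^*$.

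By (5), we can choose $k\ge m$ and $x\in L$ such that
$$f,y,z\in\mathcal C_k,\qquad v\in T_k,\qquad\ell(e_0,xe_0)=k+1.$$
Thus $xT_k\ne T_k$ and $xT_k\subseteq T_{k+1}$.

Choose $p_k$ edges of $E(v)$ at pairwise distance $1$, including $e$ but not $e'$. Let $s$ be a rotation (R1) permuting them cyclically. Then $s\in R(W^*)\cap\mathcal C_k$ and $sW\cap W=\varnothing$. By (2),
$$[y,z]=(ysy^{-1})\;s^{-1}\;(zsz^{-1})\;(zys^{-1}y^{-1}z^{-1}).$$
Each of the four factors is a clean element of order $p_k$ in $R(W^*)\cap\mathcal C_k$. It therefore suffices to show that every such element $t$ agrees on $W^*$ with an element of $L$.

Since $f$ preserves $T_k$, we have $f^+\in\partial T_k$. As $x$ is tame, it agrees on some half-tree $O$ containing $f^+$ with a product $qu\delta$, where $q\in P$, $u\in\mathcal C_k$ and $\delta\in\Delta_k$. The subtrees $qT_k$ and $xT_k$ share the end $xf^+$, so they coincide. Hence $q\in P_{k+1}$.

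For large $n$, the element $t_n=f^ntf^{-n}\in\mathcal C_k$ is supported in $O$, by (T1). It commutes with $\delta$, by (3). So (1) gives
$$xt_nx^{-1}=qu\,t_n\,u^{-1}q^{-1}\in\mathcal C_{k+1}.$$

Put $g=xfx^{-1}\in L$. Its attracting end $xf^+$ belongs to $\partial T_{k+1}\setminus\partial T_k$, so it lies in an active $k$-branch. We have now verified the hypotheses of (D3) for the triple $(g,\,xW^*,\,xtx^{-1})$. With $d$ and $n$ given by (D3), the element $x^{-1}g^{-n}dg^nx\in L$ agrees with $t$ on $W^*$.

**Step 3: $L$ is transitive on the edges of $T$.**

Let $Y$ be the union of the axes of the loxodromic elements of $L$. By (T2) it is an $L$-invariant subtree. Step 2 applies to every half-tree whose first edge is in $Y$, after replacing $f$ by $f^{-1}$ if necessary.

Let $e,e'$ be distinct edges of $Y$ at a vertex $v$, and put $k=\ell(e,e')$. Let $e''\in E(v)$ be any edge at distance $k$ from both. Lemma 3.1 and Step 2 give $e''\in Le'$. By symmetry, $e''\in Le$. Thus $Le=Le'$, and $L$ is transitive on the edges of $Y$.

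We have also shown that $e''\in Y$. So the ball of radius $k$ about $e$ in $E(v)$ contains three edges of $Y$ at pairwise distance $k$. Every edge of this ball is at distance exactly $k$ from at least two of the three. By the previous paragraph, the whole ball lies in $Y$.

It follows that, at each vertex $v$ of $Y$, the edges of $Y$ form a ball in $E(v)$, possibly of infinite radius. By edge-transitivity on $Y$, its radius depends only on the type of $v$. Hence $Y$ is a standard subtree, and so $Y=T$.

**Step 4: $L$ contains $R(Z)''$ for some half-tree $Z$.**

Choose a loxodromic $f\in L$, an integer $k\ge m$ with $f\in\mathcal C_k$, and $x\in L$ with $xT_k\ne T_k$. Then $xf^-\notin\partial T_k$. By (D2), some nontrivial $d\in D_k$ is the identity near $xf^-$. Thus $c=x^{-1}dx$ is a nontrivial element of $L\cap R(W)$, for some half-tree $W$ not containing $f^-$.

By Step 2 and (1), the group $R(W)'$ normalizes $L\cap R(W)$. Choose a half-tree $Z$ with $cZ\cap Z=\varnothing$. Necessarily $Z\subseteq W$. For $y,z\in R(Z)'$, identity (2) gives
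$$[y,z]=[[y,c],z]\in L\cap R(W).$$

Steps 3 and 4 and Lemma 3.2 give $L=N$. ∎

## 6. Proof of Theorem A

### The group

If $j<k$, then $D_j\le\mathcal C_k$ and $D_k\le\Delta_k$. So the groups $D_k$ commute with each other. Consider the unrestricted direct products
$$\Gamma=\prod_{j\ge1}D_j,\qquad\Gamma_k=\prod_{j\ge k}D_j.$$

Each $D_j$ preserves $T_k$, and fixes it pointwise when $j\ge k$. Since $T=\bigcup_kT_k$, infinite products define an action of $\Gamma$ on $T$ by elements of $\mathcal A$. The subgroup $\Gamma_k$ acts by elements of $\Delta_k$.

Suppose $(d_j)\in\Gamma$ acts as an element of $\mathcal C_k$. For every $i\ge k$, the tail $(d_j)_{j\ge i}$ then acts as an element of $\mathcal C_i\cap\Delta_i=1$. Hence $d_i=1$ for all $i\ge k$. Taking $k=1$ shows that the action is faithful. Regarding $\Gamma$ as a subgroup of $\mathcal A$, we also obtain $N\cap\Gamma=\bigoplus_jD_j$.

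The group $\Gamma$ normalizes $N$. Indeed, every element of $N$ commutes with some $\Gamma_k$, and $\Gamma=D_1\cdots D_{k-1}\Gamma_k$. Define
$$G=N\Gamma.$$

Since $P\le G\le\mathcal A$, the action of $G$ is of general type, edge-transitive and without inversions. Bass–Serre theory gives the amalgam decomposition in the theorem.

We have $G/N\cong\prod_jD_j/\bigoplus_jD_j$. Multiplication by a given positive integer is bijective on all but finitely many $D_j$. So $G/N$ is a $\mathbb Q$-vector space of cardinality $2^{\aleph_0}$, and is isomorphic to $(\mathbb R,+)$. This proves assertion 3.

### Supplements of $N$

**Proposition 6.1.** *If $H\le G$ satisfies $HN=G$ and preserves no proper standard subtree, then $H=G$.*

*Proof.* Since $N$ is countable, $H\cap\Gamma$ has at most countable index in $\Gamma$. Give each $D_j$ the discrete topology and $\Gamma$ the product topology, which is completely metrizable. By the Baire category theorem, the closure of $H\cap\Gamma$ is an open subgroup. It therefore contains some $\Gamma_m$.

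We claim that $\Gamma_m$ normalizes $H\cap N$. Let $\gamma\in\Gamma_m$ and $h\in H\cap N$, and choose $k$ with $h\in\mathcal C_k$. There is $\mu\in H\cap\Gamma$ with $\gamma\in\mu\Gamma_k$. Since $\Gamma_k$ centralizes $h$,
$$\gamma h\gamma^{-1}=\mu h\mu^{-1}\in H\cap N.$$
Thus $H^*=\langle H,\Gamma_m\rangle$ normalizes $H\cap N$.

Put $L=H^*\cap N$. For every $k\ge m$ we have $D_k\le L$. We also have $G=N\Gamma_k$, and hence $H^*=L\Gamma_k$. Each edge is fixed by $\Gamma_k$ for large $k$, so $L$ and $H^*$ have the same orbits on edges. In particular, $L$ preserves no proper standard subtree. Proposition 5.1 gives $L=N$, and therefore $H^*=G$.

Consequently $H\cap N$ is normal in $G$. Since $N$ is simple, $H\cap N$ is trivial or equal to $N$.

Suppose it is trivial. Then $H\cong G/N$ is abelian. As $\Gamma$ is uncountable, there is a nontrivial $\gamma\in H\cap\Gamma$. It commutes with $H$ and with $\Gamma_m$, so it is central in $H^*=G$. But $\gamma$ fixes $e_0$ and $G$ is edge-transitive, so $\gamma=1$. This is a contradiction.

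Hence $N\le H$, and $H=G$. ∎

### There are no maximal subgroups

Suppose $M$ is a maximal subgroup of $G$. A divisible abelian group has no maximal subgroups, so $N\not\le M$ and $MN=G$. By Proposition 6.1, $M$ preserves a proper standard subtree. After conjugating, we may assume that it is $T_{\alpha,\beta}$.

Suppose $\alpha<\infty$; the case $\beta<\infty$ is identical. Then
$$M\le\operatorname{Stab}_G(T_{\alpha,\beta})\lneq\operatorname{Stab}_G(T_{\alpha+1,\beta})\lneq G.$$
The middle inclusion holds because $T_{\alpha+1,\beta}$ is the only standard subtree of its type containing $T_{\alpha,\beta}$. The elements $a_{\alpha+1}$ and $a_{\alpha+2}$ show that the last two inclusions are strict. This contradicts maximality and proves assertion 1.

### Invariable generation

Let $H\le G$ meet every conjugacy class. Since $G/N$ is abelian, $HN=G$.

For every $k$, the group $H$ contains a conjugate of the loxodromic element $a_kb_k$. The axis of this conjugate has turns of level $k$ at vertices of both types, and lies in every $H$-invariant subtree. So $H$ preserves no proper standard subtree. By Proposition 6.1, $H=G$. This proves assertion 2 and completes the proof of Theorem A. ∎

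**Remark.** The group $G$ has no proper subgroup of finite index, since such a subgroup would lie in a maximal one. Hence no subgroup is maximal among those of infinite index, and the upper near Frattini subgroup of $G$ is also $G$. So the conjecture on near Frattini subgroups of amalgams recorded in [Al] fails as well.

## 7. Proofs of Theorem B and Corollary C

In this section, $G$ is any group with a general type action on a hyperbolic space $S$. Its limit set $\Lambda$ is infinite and metrizable. Let $\kappa$ be the weight of $\Lambda$. It equals the least cardinality of a dense subset.

We use the following standard facts, which require neither properness nor countability; see [DSU, Chapters 6–7] or [Ry, §2.1].

* If $g$ is loxodromic and $V^\pm$ are neighbourhoods of $g^\pm$ in $\Lambda$, then $g^n(\Lambda\setminus V^-)\subseteq V^+$ for all large $n$.
* The pairs $(g^+,g^-)$, for loxodromic $g\in G$, are dense in $\Lambda\times\Lambda$.
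* A group with unbounded orbits and no loxodromic elements has exactly one limit point.

**Lemma 7.1.** *Every nonempty open set $U\subseteq\Lambda$ contains $\kappa$ pairwise disjoint nonempty open sets.*

*Proof.* Let $V\subseteq\Lambda$ be nonempty and open. Choose a loxodromic $g$ with $g^\pm\in V$. Then $\Lambda=V\cup g^{-n}V$ for large $n$, so $V$ has weight $\kappa$.

In particular, $\Lambda$ has no isolated points, and $U$ contains disjoint nonempty open sets $V_1,V_2,\dots$. This suffices if $\kappa=\aleph_0$.

Suppose $\kappa$ is uncountable. Fix a compatible metric, and choose a maximal $1/j$-separated set $X_{ij}\subseteq V_i$ for all $i,j\ge1$. The union over $j$ is dense in $V_i$, so $\sup_j|X_{ij}|=\kappa$ for each $i$. Small balls about the points of $X_{ij}$ give $|X_{ij}|$ disjoint open subsets of $V_i$.

If some $|X_{ij}|$ equals $\kappa$, we are done. Otherwise choose $j(i)$ with $|X_{i,j(i)}|\ge|X_{1,i}|$, and combine the resulting families over all $i$. ∎

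### Proof of Theorem B

Assume $|\overline G|\le\kappa$. It suffices to show that $\Phi(G)$ contains no loxodromic element. Indeed, if $\Phi(G)$ then had unbounded orbits, $G$ would fix its unique limit point, contrary to general type.

Let $f\in G$ be loxodromic. We construct a subgroup $H$ with $f\notin H$ and $\langle H,f\rangle=G$. By Zorn's lemma, $H$ then lies in a maximal subgroup of $G$ that omits $f$.

Choose a nonempty open set $U\subseteq\Lambda$ with $U\cap fU=\varnothing$. Then $f$ has no fixed point in $U\cup fU$. By Lemma 7.1, choose disjoint nonempty open sets $U_i\subseteq U$ for $i<\kappa$. Choose loxodromic elements $g_i$ with $g_i^\pm\in U_i$, and put $h_i=fg_if^{-1}$.

Let $G_0$ be the kernel of $G\to\overline G$. Choose elements $x_i$, for $i<\kappa$, that generate $G$ together with $G_0$ and $f$. Since $fh_i^+\ne h_i^+$, we may replace $x_i$ by $x_if$ if necessary and assume $x_ih_i^+\ne h_i^-$.

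Choose disjoint neighbourhoods $V_i^\pm\subseteq fU_i$ of $h_i^\pm$ with $x_iV_i^+\cap V_i^-=\varnothing$. Choose $n_i$ with $h_i^{n_i}(\Lambda\setminus V_i^-)\subseteq V_i^+$, and put
$$y_i=h_i^{n_i}x_ih_i^{n_i},\qquad z_i=g_i^{n_i}.$$
Both $y_i$ and $h_i^{n_i}$ map $\Lambda\setminus V_i^-$ into $V_i^+$. Their inverses therefore map $\Lambda\setminus V_i^+$ into $V_i^-$. Hence, for all $n\ne0$,
$$y_i^n(\Lambda\setminus fU_i)\subseteq fU_i,\qquad z_i^n(\Lambda\setminus U_i)\subseteq U_i.$$

The sets $U_i$ and $fU_i$, for $i<\kappa$, are pairwise disjoint and omit $f^+$. By ping-pong, every nonempty reduced word in the $y_i$ and $z_i$ moves $f^+$.

Put $H=\langle G_0,y_i,z_i:i<\kappa\rangle$. The stabilizer of $f^+$ in $H$ is $G_0$, so $f\notin H$. On the other hand, $\langle H,f\rangle$ contains every $h_i^{n_i}=fz_if^{-1}$, and hence every $x_i$. So $\langle H,f\rangle=G$, as required.

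For the last assertion of the theorem, the countable case follows from $\kappa\ge\aleph_0$. In general, $|\Lambda|\le2^\kappa$ and a homeomorphism is determined by its values on a dense set, so $|\overline G|\le2^\kappa$. If $|\overline G|$ is a strong limit cardinal, this rules out $\kappa<|\overline G|$. ∎

### Proof of Corollary C

Let $G$ act non-elementarily and acylindrically on a $\delta$-hyperbolic space $S$. By [Os, Theorem 1.1 and Lemma 7.1], the action is of general type and every infinite normal subgroup has unbounded orbits. By Theorem B, it suffices to prove $|G|\le\kappa$.

Fix $o\in S$ and distinct points $\xi_1,\xi_2,\xi_3\in\Lambda$. Choose neighbourhoods $V_i$ of $\xi_i$ and a constant $C$ such that the Gromov products satisfy $(\eta_i|\eta_j)_o\le C$ whenever $\eta_i\in V_i$, $\eta_j\in V_j$ and $i\ne j$.

For any three boundary points, the set of points of $S$ at which their three pairwise Gromov products are at most $C$ has diameter at most a constant $\varepsilon=\varepsilon(C,\delta)$. This is the coarse uniqueness of the centre of a triangle. If $g\xi_i\in V_i$ for $i=1,2,3$, then both $o$ and $go$ belong to this set for the triple $(g\xi_i)$. Hence $d(o,go)\le\varepsilon$.

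By acylindricity, there is $h\in G$ such that only finitely many elements move both $o$ and $ho$ by at most $\varepsilon$. Put $\xi_{i+3}=h\xi_i$ and $V_{i+3}=hV_i$ for $i=1,2,3$. Then
$$F=\{g\in G:g\xi_i\in V_i\text{ for }1\le i\le6\}$$
is finite.

Fix a base of $\Lambda$ of cardinality $\kappa$. To each $g\in G$ assign basic open sets $O_1,\dots,O_6$ with $g\xi_i\in O_i\subseteq gV_i$. If $g$ and $g'$ receive the same tuple, then $g^{-1}g'\in F$. The assignment is therefore finite-to-one, and $|G|\le\kappa$. ∎
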